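\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde O}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Eff}{Eff}

\title{Hadamard Sketching in Least Squares Regression\\ at Every Sketch Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least squares regression with $n$ datapoints and $p$ features, after the data are reduced to $r$ rows by a subsampled randomized Hadamard transform (SRHT) with a random permutation. Dobriban and Liu found that the estimation error grows by the factor $(n-p)/(r-p)$ when $n,p,r$ grow proportionally. We prove this formula for every design matrix and every real Hadamard matrix, assuming only that $r-p\to\infty$. The relative error is of order $\sqrt{1/(r-p)-1/(n-p)}$ in probability. Both the range and the rate are optimal. When $r-p$ stays bounded, the loss of accuracy remains random, and we show that it has asymptotically the same law as for a uniform orthogonal projection. This includes square sketches, $r=p$. The proofs delete rows one at a time, and show that the residual space becomes Gaussian along the way.
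\end{abstract}

\section{Introduction}
Sketching replaces a large regression problem by a smaller random one. Among sketching methods, the SRHT \cite{AC,Sa} is attractive because it can be applied quickly. Dobriban and Liu \cite{DL} compared its statistical accuracy with that of other methods. Their main finding is that it behaves like a uniform orthogonal (Haar) projection, and hence better than a Gaussian one.

That result concerns the proportional limit $p/n\to\gamma$, $r/n\to\xi$, with $0<\gamma<\xi<1$. It assumes that the design has a well-conditioned limiting spectrum, and it has no error bound. It leaves out tall problems, where $p/n\to0$, and the most economical sketches, where $r/p\to1$. In this paper we remove these restrictions and find exactly when the formula holds.

\subsection{Problem setup}
\begin{table}[t]
\centering
\caption{Summary of results for the SRHT. The design $X$ is any matrix of full column rank, and $\Delta^2=1/(r-p)-1/(n-p)$.}\label{tab}
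\medskip
\begin{tabular}{lll}
\toprule
Regime & Efficiency ($VE$ and $PE$) & Reference\\
\midrule
$r-p\to\infty$, with $p$ and $n$ arbitrary & $\dfrac{n-p}{r-p}\,(1+O_P(\Delta))$ & Theorem \ref{main}\\[8pt]
$r-p\ge0$ fixed, $\min(p,n-p)\to\infty$ & random, asymptotically as for Haar & Theorem \ref{square}\\
\bottomrule
\end{tabular}
\end{table}

Let $Y=X\beta+\varepsilon$, where $X$ is a fixed $n\times p$ matrix of rank $p$, and the noise is centered with covariance proportional to $I_n$. Let $\hat\beta$ be the least squares estimator from $(X,Y)$. Let $\hat\beta_s$ be the one from $(SX,SY)$, where $S$ is an $r\times n$ sketching matrix independent of the noise.

A real Hadamard matrix is an $n\times n$ matrix $H$ with entries $\pm1$ and $H^\top H=nI_n$. The SRHT is
\[
S=n^{-1/2}BHDP.
\]
Here $P$ is a uniform permutation matrix, $D$ is diagonal with iid uniform signs, and $B$ selects a uniformly random set of $r$ rows. The three are independent. This is the sketch of \cite{DL}, conditioned on the number of sampled rows. We return to their Bernoulli sampling after Theorem \ref{main}.

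\paragraph{Error criteria}
We use the variance, prediction and out-of-sample efficiencies of \cite{DL}:
\[
VE=\frac{\E|\hat\beta_s-\beta|^2}{\E|\hat\beta-\beta|^2},\qquad
PE=\frac{\E|X\hat\beta_s-X\beta|^2}{\E|X\hat\beta-X\beta|^2},\qquad
OE=\frac{\E(x_t^\top\hat\beta_s-y_t)^2}{\E(x_t^\top\hat\beta-y_t)^2}.
\]
The expectations are over the noise and an independent test point $(x_t,y_t)$, with $S$ held fixed. We set the efficiencies to $+\infty$ if $SX$ is rank deficient. This event can have positive probability, so our results are stated in probability over $S$.

Write $X=U\Lambda$, with $U^\top U=I_p$ and $\Lambda$ invertible. A \emph{weight} is a positive semidefinite $p\times p$ matrix $\Omega$ of trace one. Define
\[
G=(U^\top S^\top SU)^{-1},\qquad \Eff_\Omega=\tr(\Omega G).
\]
If $S$ has orthonormal rows, the covariance of $\hat\beta_s$ is the noise variance times $\Lambda^{-1}G\Lambda^{-\top}$. Hence $VE=\Eff_\Omega$ for $\Omega\propto\Lambda^{-\top}\Lambda^{-1}$, and $PE=\Eff_\Omega$ for $\Omega=I_p/p$. Also $OE=(1+\lambda\Eff_\Omega)/(1+\lambda)$, where $\lambda\Omega=\Lambda^{-\top}\E[x_tx_t^\top]\Lambda^{-1}$. A rank one weight gives the efficiency for a single linear contrast of $\beta$. So it is enough to study $\Eff_\Omega$.

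\subsection{Our contributions}
Table \ref{tab} summarizes the results.

\paragraph{The full range, with the optimal rate}
The formula $(n-p)/(r-p)$ holds as soon as $r-p\to\infty$, however slowly. For instance, $r=p+\lceil\log\log p\rceil$ is allowed, and so is a fixed $p$. The error bound is non-asymptotic and uniform over designs. No sketch with orthonormal rows has a larger range or a better rate.

\paragraph{Square and nearly square sketches}
For bounded $r-p$ we find the limiting law. One consequence is that a random $p\times p$ submatrix of any real Hadamard matrix is invertible with probability tending to one, as $\min(p,n-p)\to\infty$.

\paragraph{Technical contributions}
The main difficulty is that $G$ depends on the smallest singular values of $SU$, which a limiting spectral distribution does not control. The argument in \cite{DL} finds that distribution by free probability \cite{AF}. The passage to the inverse is taken from their Haar case, where $SU$ is treated as having orthonormal columns, which it need not have. Our proof therefore also supplies this step in the proportional regime.

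We start from all $n$ transformed rows and delete them in random order. We find four statistics of the residual projection that keep one another under control. We then show that the Hermite moments of the residual space contract to zero. This lets us follow the process to its last step.

\subsection{Related work}
Lacotte, Liu, Dobriban and Pilanci \cite{LLDP} extend the approach of \cite{DL} to second inverse moments, again in the proportional limit. Distributional results for Hadamard sketches appear in \cite{WZD}, and bias and variance expansions in \cite{NGDL}. Epperly and Webber \cite{EW} compute the exact residual error of the Haar sketch and prove that it is minimax optimal. Their evidence that structured sketches behave in the same way is numerical. Our lower bound is a counterpart of theirs for the present criteria.

A second line of work proves subspace embedding bounds. Without the permutation, the SRHT can need of order $p\log p$ rows even to preserve rank \cite{Tr}. Yang \cite{Ya} recently showed that $Cp/\epsilon^2$ rows give distortion $\epsilon$ if one uses two rounds of signs and Walsh transforms. Such bounds determine the efficiency up to a factor $1+o(1)$ only when $r/p\to\infty$. For random subsets of structured frames, Haikin, Zamir and Gavish \cite{HZG} conjectured agreement with the Haar model, and Kunisky \cite{Ku} proved it for the limiting spectral distribution. We know of no earlier result that gives the SRHT efficiency for arbitrary designs when $r/p\to1$.

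Several ideas in our proof come from elsewhere. Derezi\'nski and Warmuth \cite{DW} analyze volume sampling by deleting rows one at a time. Their deletion probabilities depend on the leverage scores, which gives an exact martingale. Ours are uniform, so we must prove that the leverage scores stay balanced. Tracking self-correcting statistics is a standard method for random graph processes \cite{Wo,BFL}. Recovering an inverse from a small, nearly Gaussian compression is the strategy of Tao and Vu \cite{TV} for iid matrices.

\section{Theoretical results}
The proofs are in the appendix. For $p<r<n$, let
\[
\Delta=\sqrt{\frac1{r-p}-\frac1{n-p}}.
\]

\subsection{Subsampled randomized Hadamard transform}
\begin{theorem}[Efficiency of the SRHT]\label{main}
There are absolute constants $C,c>0$ with the following property. Let $1\le p<r<n$, and let $S$ be the SRHT built from any real Hadamard matrix of order $n$. For every $X$ of rank $p$, every weight $\Omega$ and every $t>0$,
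\[
\PP\left(\Big|\frac{r-p}{n-p}\Eff_\Omega-1\Big|>t\Delta\right)\le\frac Ct+\frac C{(r-p)^c}.
\]
In particular, $VE$ and $PE$ equal $\frac{n-p}{r-p}(1+O_P(\Delta))$ whenever $r-p\to\infty$.
\end{theorem}

Suppose instead that each row is kept independently with probability $r/n$, as in \cite{DL}. The theorem applies conditionally on the number of rows, which is $r+O_P(\sqrt{r(1-r/n)})$. Thus $\Eff_\Omega=\frac{n-p}{r-p}(1+o_P(1))$ whenever $r-p\gg1+\sqrt{r(1-r/n)}$. The proportional limit $(1-\gamma)/(\xi-\gamma)$ is a special case.

The permutation cannot be dropped, as an example in the style of \cite{Tr} shows. Take the Walsh matrix, $n=2p$ and $X=(I_p,0)^\top$. Rows $i$ and $i+p$ of $HDX$ coincide. If $r/n\to\xi<1$, then with high probability some such pair is missed entirely, and the sketched design is rank deficient.

\subsection{Arbitrary oblivious sketches}
The next result shows that neither the leading term nor the rate can be improved.

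\begin{theorem}[Lower bounds]\label{lower}
There is an absolute constant $C$ such that the following hold for all $1\le p<r<n$, all $t>0$ and every random $r\times n$ matrix $S$.
\begin{enumerate}
\item[(a)] For some $X$ of rank $p$, we have $\PP\big(\frac{r-p}{n-p}VE\le1-t\Delta\big)\le C/t$.
\item[(b)] If $S$ has orthonormal rows, then for some $X$ of rank $p$, we have $\PP\big(|\frac{r-p}{n-p}VE-1|\le t\Delta\big)\le Ct$.
\end{enumerate}
\end{theorem}

Note that $1/(r-p+1)\le\Delta\le(r-p)^{-1/2}$. So for the SRHT with $p<r<n$, the ratio $\frac{r-p}{n-p}VE$ tends to one in probability, uniformly in $X$, \emph{if and only if} $r-p\to\infty$.

\subsection{Square and nearly square sketches}
When $r-p$ is bounded there is no deterministic formula, but the agreement with Haar projection persists. Write $\mathcal W_q(\Sigma,j)$ for the $q\times q$ Wishart law with scale $\Sigma$ and $j$ degrees of freedom.

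\begin{theorem}[Nearly square SRHT]\label{square}
Fix integers $k\ge0$ and $q\ge1$. Let $r=p+k$ and $\min(p,n-p)\to\infty$, with arbitrary sequences of real Hadamard matrices and full rank designs. Then $SX$ has rank $p$ with probability tending to one. Moreover:
\begin{enumerate}
\item[(a)] For any deterministic $p\times q$ matrices $O$ with orthonormal columns,
\[
(n-p)\,(O^\top GO)^{-1}\Rightarrow\mathcal W_q(I_q,k+q).
\]
\item[(b)] For any weights $\Omega$, let $\mathcal G=\Omega^{1/2}G\Omega^{1/2}/(n-p)$. The laws of $(\tr\mathcal G,\|\mathcal G\|)$ under the SRHT and under Haar projection are asymptotically tight, and their L\'evy--Prokhorov distance tends to zero.
\end{enumerate}
\end{theorem}

For a single contrast, part (a) says that the efficiency is asymptotically distributed as $(n-p)/\chi^2_{r-p+1}$. Part (b) covers $VE$ and $PE$. With $\Omega=I_p/p$, it also gives universality of the least singular value of $SU$ on the scale $[p(n-p)]^{-1/2}$.

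\section*{Discussion}
One Hadamard transform, preceded by a random signed permutation, is asymptotically as accurate as a Haar projection down to $r=p$. We have not optimized the constants, and the exponent $c$ from our proof is very small. The Hadamard structure is used only to check conditions on the starting point of the deletion process, and in an elementary argument for very small $p$. It would be interesting to check these conditions for cosine transforms and the rerandomized SRHT, and to treat complex transforms. We do not do so here.

\appendix
\numberwithin{equation}{section}
\section{Appendix}

\subsection{Mathematical background}
We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. For a vector $y$, we let $\av y$ be the average of its entries and $\|y\|_j=\av{|y|^j}^{1/j}$, with entrywise absolute value. Products and powers of vectors are also entrywise. We use three standard facts.
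\begin{itemize}
\item \emph{Hanson--Wright} \cite{RV}. If $x$ has iid uniform signs and $\|Z\|_F\le1$, then $\PP(|x^\top Zx-\tr Z|>t)\le Ce^{-ct}$.
\item \emph{Hypercontractivity} \cite{OD}. A polynomial $\zeta$ of degree at most two in independent signs or Gaussians satisfies $(\E|\zeta|^j)^{1/j}\le(j-1)(\E\zeta^2)^{1/2}$ for $j\ge2$.
\item \emph{Wishart compressions} \cite[Theorem 3.2.11]{Mu}. If $Z\sim\mathcal W_j(I,d)$ with $d\ge j$, and $\Gamma$ is a fixed $j\times q$ matrix of rank $q$, then $(\Gamma^\top Z^{-1}\Gamma)^{-1}\sim\mathcal W_q((\Gamma^\top\Gamma)^{-1},d-j+q)$.
\end{itemize}

We identify a symmetric $k$-tensor $\cH$ on $\R^d$ with the polynomial $\cH(x,\dots,x)$. The tensor norm $\|\cdot\|_F$ is submultiplicative under products of polynomials. For $k\ge2$, let $\tr\cH$ be the contraction of two indices, so that the Laplacian is $\nabla^2\cH=k(k-1)\tr\cH$. Then
\begin{equation}\label{lap}
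\tbinom k2\|\tr\cH\|_F^2\le\tfrac k2(d+2k)\|\cH\|_F^2.
\end{equation}
Indeed, if degree $k$ polynomials are given the squared norm $k!\|\cdot\|_F^2$, then $\nabla^2$ is adjoint to multiplication by $|x|^2$. The eigenspaces of $|x|^2\nabla^2$ consist of harmonic polynomials times $|x|^{2j}$. Its eigenvalues are $2j(d+2k-2j-2)\le k(d+2k)$.

\begin{lemma}[Drift bound]\label{drift}
Let $(\zeta_t)$ be a finite adapted sequence with $\zeta_0\le x$ and increments bounded by $\iota$. Suppose that the conditional second moments of the increments sum to at most $v$. Suppose that the positive parts of their conditional means, over times with $\zeta_t>x$, sum to at most $\rho$. Then for $\ell\ge1$, with probability at least $1-2e^{-\ell}$,
\[
\max_t\zeta_t\le x+\rho+C\sqrt{v\ell}+C\iota\ell.
\]
\end{lemma}
\begin{proof}
By Freedman's inequality \cite{Fr}, the martingale part ever exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2v+4\iota y))$. Take $y=C(\sqrt{v\ell}+\iota\ell)$, and sum the increments since the last time that $\zeta_t\le x$.
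\end{proof}

\subsection{Finite-sample results for fixed matrices}
A \emph{state} consists of an orthogonal projection $K$ of rank $d$ on a set of $m$ coordinates, and a vector $w\ne0$ with $Kw=0$. Its \emph{corank} is $m-d$. Let $T$ be a set of coordinates with $K_{TT}$ invertible. \emph{Deleting} $T$ replaces $K$ and $w$ by
\begin{equation}\label{delete}
K-K_{\cdot T}K_{TT}^{-1}K_{T\cdot},\qquad w-K_{\cdot T}K_{TT}^{-1}w_T,
\end{equation}
restricted to $T^c$. The first is the projection onto $\{y\in\ran K:y_T=0\}$. The second is the shortest vector in $w+\ran K$ that vanishes on $T$. Its squared length is
\[
f_T=|w|^2+w_T^\top K_{TT}^{-1}w_T.
\]
We set $f_T=\infty$ if $K_{TT}$ is singular. Deleting the elements of $T$ one at a time gives the same result, and $K_{TT}$ is invertible exactly when each successive pivot $K_{ss}$ is positive. Each step lowers $m$ and $d$ by one.

\begin{proposition}[Sketching as deletion]\label{sketch}
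Let $V$ be $n\times p$ with orthonormal columns, and suppose that $SU$ consists of the rows of $V$ outside $T$. Let $K=I-VV^\top$ and $w=Vv$. Then $SU$ has rank $p$ if and only if $K_{TT}$ is invertible, and $v^\top Gv=f_T$. The state after deletion is $(I-V_{T^c}GV_{T^c}^\top,\,V_{T^c}Gv)$.
\end{proposition}
\begin{proof}
The Woodbury formula gives $G=(I-V_T^\top V_T)^{-1}=I+V_T^\top K_{TT}^{-1}V_T$. The last claim follows from $\ran K=\ker V^\top$ and $w+\ran K=\{y:V^\top y=v\}$.
\end{proof}
For the SRHT we use this with $V=n^{-1/2}HDPU$. Then $T$ is uniform and independent of $V$.

For Haar projection there is an exact law. Let $\Gamma_1$ and $\Gamma_2$ be independent standard Gaussian matrices of sizes $(d-k)\times d$ and $(d-k)\times q$, and put
\[
\Xi(d,k)=I_q+\Gamma_2^\top(\Gamma_1\Gamma_1^\top)^{-1}\Gamma_2.
\]
\begin{proposition}[Haar projection]\label{haar}
If $S$ is Haar and $O$ is $p\times q$ with orthonormal columns, then $O^\top GO$ has the law of $\Xi(n-p,r-p)$. For $q=1$ this is $1+\chi^2_{n-r}/\chi^2_{r-p+1}$, with independent chi-squares. For fixed $k,q$ and $d\to\infty$, we have $d\,\Xi(d,k)^{-1}\Rightarrow\mathcal W_q(I,k+q)$.
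\end{proposition}
\begin{proof}
We can take $(V_\perp,V)$ to be a Haar orthogonal matrix and $T$ to be fixed. Let $(Z_1,Z_2)$ consist of the rows in $T$ of $(V_\perp,VO)$. Then $O^\top GO=I+Z_2^\top(Z_1Z_1^\top)^{-1}Z_2$. This depends only on the row space of $(Z_1,Z_2)$, which is uniformly distributed, like that of $(\Gamma_1,\Gamma_2)$. The other claims follow from the Wishart compression formula and $\Gamma_2^\top\Gamma_2/d\to I_q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For a state with $0<d<m$, define
\[
\nu=\frac{d(m-d)}m,\qquad A=(a_{ij})=\frac{mK-dI}{\sqrt\nu},\qquad u=\frac{\sqrt m\,w}{|w|},\qquad M=\Big(\frac{a_{ij}^2-1}m\Big)_{ij}.
\]
Let $a_i$ be the $i$-th row of $A$, and let $b=(a_{ii})_i$ be its diagonal. Besides the entries of $A$ and $u$, we track
\[
F(y)=\av{y^4}\quad(y=u\text{ or }y=a_i),\qquad R=\av{b^2},\qquad\Theta=\tr M^4.
\]
Here $R$ measures the imbalance of the leverage scores. A small $\Theta$ rules out an approximate block structure in $K$. Let $\bar F$ be the average of the $F(a_i)$, and let $\Psi=F(u)+2\bar F+R\ge1$.

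The \emph{deletion process} starts from a state on $N$ coordinates, and at each step deletes a uniformly random remaining coordinate. Let $\Psi_0$ be the initial value of $\Psi$, and let $\ell=(\log N)^2$. We call a state
\begin{align*}
\text{\emph{regular} if}\quad&|a_{ij}|,|u_i|\le\ell,\qquad\Theta\le\ell^{-5};\\
\text{\emph{good} if}\quad&|a_{ij}|,|u_i|\le\ell^5,\qquad F(a_i),F(u)\le\ell^3,\qquad R\le\ell^4,\qquad\Theta\le\ell^{-4},
\end{align*}
for all $i,j$. A \emph{frame} of a state is a family $z_i\in\R^d$ with $z_i^\top z_j=mK_{ij}$. It is unique up to an orthogonal map, and $\av{zz^\top}=I_d$.

The next four lemmas are proved in Section \ref{lemmas}. In the first three, $N$ is large enough in terms of the fixed parameters, and constants may depend on those parameters. The first two also apply to a projection with no vector $w$, by dropping everything that involves $u$.

\begin{lemma}[Stability]\label{stable}
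Fix $\alpha\in(0,1)$. Start from a regular state of corank at least $N^\alpha$. With probability at least $1-1/N$, all states of rank at least $N^\alpha$ are defined and good. For $d\ge N^\alpha$, let $\mathcal E_d$ be the event that all states of rank at least $d$ are good. Then the value of $\Psi$ at rank $d$ satisfies $\E[\Psi1_{\mathcal E_d}]\le\max(\Psi_0,42)$.
\end{lemma}

\begin{lemma}[Gaussian frames]\label{gauss}
Fix $\alpha_0\in(0,1)$ and an integer $k_0\ge8$. Let $d_*=\lceil N^\alpha\rceil$, where $\alpha=\alpha_0/(100k_0^2)$. Start from a regular state with rank and corank at least $N^{\alpha_0}$. With probability at least $1-N^{-c}$, the event $\mathcal E_{d_*}$ holds, and every frame at rank $d_*$ satisfies
\begin{equation}\label{design}
|\av{\pi(z)}-\E\pi(g)|\le d_*^{-8},\qquad g\sim\mathcal N(0,I_{d_*}),
\end{equation}
for all monomials $\pi$ of degree at most $k_0$.
\end{lemma}

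\begin{lemma}[Growth of the variance]\label{growth}
Fix $\alpha_0\in(0,1)$. Start from a regular state whose rank $d_0$ and corank are at least $N^{\alpha_0}$. Let $1\le d_f\le d_0$, and let $T$ be a uniform set of $d_0-d_f$ coordinates. For every $x>0$,
\[
\PP\left(\Big|\log\frac{d_ff_T}{d_0|w|^2}\Big|>x\right)\le\frac{C\Psi_0}x\sqrt{\frac1{d_f}-\frac1{d_0}}+\frac C{d_f}+N^{-c}.
\]
\end{lemma}

These lemmas need the rank and corank to be at least a power of $N$. The last lemma arranges this for the SRHT, and checks regularity.

\begin{lemma}[Initial state]\label{init}
Fix $q$, and let $O$ be $p\times q$ with orthonormal columns. Suppose that $p\le r\le\min(n,p^8)$. Put $p_0=\min(p,n-p)$ and $N=\min(n,p_0^{100})$. One can construct a random projection $\tilde K$ on $N$ coordinates, with nonrandom rank $\tilde d$ and corank both at least $p_0$, and a linear map $\tilde w:\ran O\to\ker\tilde K$. They have the following properties on an event $\mathcal E$ of probability at least $1-Cp_0^{-c}$, for all unit $v\in\ran O$.
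\begin{enumerate}
\item[(i)] The state $(\tilde K,\tilde w(v))$ has $|a_{ij}|,|u_i|\le\ell/2$ and $\Theta\le\ell^{-6}$. Moreover $\E[\Psi1_{\mathcal E}]\le C$.
\item[(ii)] There is a uniform set $T$ of $\tilde d-(r-p)$ coordinates, independent of $(\tilde K,\tilde w,\mathcal E)$, such that
\[
|\tilde w(v)|^2=1+O(p_0^{-25}),\qquad\frac{v^\top Gv}{n-p}=(1+O(p_0^{-25}))\frac{\tilde f_T(v)}{\tilde d}.
\]
Here $\tilde f_T(v)$ is $f_T$ for the state $(\tilde K,\tilde w(v))$.
\end{enumerate}
The constants depend only on $q$.
\end{lemma}

We now prove the theorem. We may assume that $r-p$ exceeds a large constant. Put $\hat G=\frac{r-p}{n-p}G$. We first show that for every unit vector $v$ and every $x>0$,
\begin{equation}\label{one}
\PP(|v^\top\hat Gv-1|>x)\le C\Delta/x+C(r-p)^{-c}.
\end{equation}
It is enough to treat $C\Delta\le x\le1$. Smaller $x$ are trivial, and larger $x$ follow from $x=1$ because $\Delta\le(r-p)^{-1/2}$.

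\paragraph{The case $r\le p^8$}
Here $r-p\le p_0^8$, so $p_0^{-25}\le C\Delta$. Apply Lemma \ref{init} with $O=v$, and then Lemma \ref{growth} conditionally, with $\alpha_0=1/100$ and $d_f=r-p$. Since $\tilde d\le n-p$, this gives \eqref{one}.

\paragraph{The case $r>p^8$}
Let $z_i^\top$ be the rows of $HDPU$, so that $\av{zz^\top}=I_p$. Let $I+Z$ be the average of $z_iz_i^\top$ over the sampled rows. Each row of $HDP$ is a uniform sign vector, so $\E(z_i^\top v)^2(z_i^\top v')^2\le3$ for unit $v,v'$. The variance formula for sampling without replacement gives
\[
\E(v^\top Zv')^2\le6(1/r-1/n)\le6\Delta^2.
\]
Hence $\PP(\|Z\|_F^2>\Delta)\le6p^2\Delta\le Cr^{-1/4}$. Off this event, $v^\top(I+Z)^{-1}v=1-v^\top Zv+O(\Delta)$. Finally, $\hat G=\frac{n(r-p)}{r(n-p)}(I+Z)^{-1}$, and the prefactor is $1+O(p\Delta^2)=1+O(\Delta)$. Markov's inequality gives \eqref{one}.

\paragraph{General weights}
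Let $g\sim\mathcal N(0,\Omega)$ be independent of $S$, and let $\zeta=g^\top(\hat G-I)g$. Given $S$, the mean of $\zeta$ is $\tr(\Omega\hat G)-1$. By hypercontractivity and the Paley--Zygmund inequality for $\zeta^2$, we have $|\zeta|\ge|\tr(\Omega\hat G)-1|/2$ with conditional probability at least $1/144$. With $v=g/|g|$, this gives
\[
\PP(|\tr(\Omega\hat G)-1|>x)\le144\,\PP\Big(|v^\top\hat Gv-1|>\frac x{2|g|^2}\Big),
\]
where both events include rank deficiency. Apply \eqref{one} given $g$, use $\E|g|^2=1$, and take $x=t\Delta$. \qed

\subsection{Proof of Theorem \ref{lower}}
Replace $S$ by a matrix with $r$ orthonormal rows whose row space contains that of $S$. By the Gauss--Markov theorem, this does not increase $VE$. So we may assume orthonormal rows in both parts.

Take $X=U\diag(\epsilon,1,\dots,1)$, with $U$ Haar and independent of $S$. Then $G$ has the same law as under Haar projection, and $VE\to G_{11}$ as $\epsilon\to0$. Both events in the theorem are closed conditions on $VE$. It therefore suffices to prove the bounds for $G_{11}$, since we can then take $\epsilon$ small and fix $U$ by averaging.

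Put $d=r-p$ and $j=n-r$, so that $\Delta^2=j/[d(d+j)]$. By Proposition \ref{haar}, $G_{11}=1+\rho$ with $\rho=\chi_j^2/\chi^2_{d+1}$. Thus $1/G_{11}$ is $\mathrm{Beta}(\frac{d+1}2,\frac j2)$. It follows that $(d+j)/(dG_{11})$ has mean $1+j/[d(d+j+1)]\le1+\Delta^2$ and variance at most $4\Delta^2$. So its mean distance from one is at most $3\Delta$, and Markov's inequality gives (a).

The event in (b) is $|d\rho/j-1|\le t\sqrt{1/d+1/j}$. For $t\le1/2$, this confines $\log\rho$ to an interval of length at most $Ct/\sqrt{\min(d,j)}$. By Stirling's formula, the density of $\log\chi_j^2$ is at most $C\sqrt j$. So the density of $\log\rho$ is at most $C\sqrt{\min(d,j)}$. This proves (b), which is trivial for $t>1/2$. \qed

\subsection{Proof of Theorem \ref{square}}
\paragraph{Part (a)}
Apply Lemma \ref{init}, work on its event $\mathcal E$, and run the deletion process from $\tilde K$. Let $W$ have columns $\tilde w(v)$, for $v$ ranging over the columns of $O$, and update them by \eqref{delete}. By (ii), it is enough to show that the process reaches rank $k$ with probability tending to one, and to find the limit of $W^\top W/\tilde d$ there.

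Let $K^+$ be the projection onto $\ran K\oplus\ran W$. Initially $N(K^+-K)$ has entries $O(\ell^2)$, and the values of $\nu$ for $K$ and $K^+$ differ by $O(1)$. So their matrices $A$ differ entrywise by $O(\ell^2p_0^{-1/2})$, and $K^+$ is regular by (i). As long as the pivots of $K$ are positive, $K^+$ also evolves by \eqref{delete}. Indeed, the updated $\ran K\oplus\ran W$ lies in the initial $\ran K^+$, vanishes on the deleted set, and has the right dimension.

Fix a large integer $d>k$ and pause when $K$ has rank $d$. Let $\Phi=W^\top W$ at that time. By Lemma \ref{growth} and polarization, with probability at least $1-Cd^{-1/4}-o(1)$ the process gets there and
\begin{equation}\label{phi}
\|d\Phi/\tilde d-I_q\|\le d^{-1/4}.
\end{equation}

Now apply Lemma \ref{gauss} to $K^+$, with $\alpha_0=1/101$ and any fixed $k_0$. A frame at rank $d+q$ consists of the first $d+q$ coordinates of a frame at rank $d_*$, after removing at most $d_*$ zero vectors and rescaling by $1+o(1)$. So its empirical moments of each fixed order converge in probability to the Gaussian ones. By the method of moments, its empirical law converges weakly in probability to $\mathcal N(0,I_{d+q})$.

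Choose the frame given by an orthonormal basis of $\ran K$, followed by the columns of $W\Phi^{-1/2}$. Let $(Z_1,Z_2)$ have as its rows the frame vectors of the last $d-k$ deleted coordinates. These are a uniform sample without replacement, so their conditional law converges to that of $(\Gamma_1,\Gamma_2)$. In particular $Z_1Z_1^\top$ is invertible with conditional probability $1-o_P(1)$. By \eqref{delete}, the final value of $W^\top W$ is
\[
\Phi^{1/2}\big(I+Z_2^\top(Z_1Z_1^\top)^{-1}Z_2\big)\Phi^{1/2}.
\]
The middle factor converges in law to $\Xi(d,k)$. Let $n\to\infty$ and then $d\to\infty$. By \eqref{phi} and Proposition \ref{haar}, we obtain both the rank claim and (a).

\paragraph{Part (b)}
Part (a) holds along arbitrary sequences, hence uniformly in $O$. By Proposition \ref{haar}, it also holds for Haar projection. Let $\Gamma$ be an independent $p\times q$ standard Gaussian matrix. Write $\Omega^{1/2}\Gamma=OZ$, where $O$ has $q$ orthonormal columns. Since $\E\|Z\|_F^2=q$, the matrices $Z$ are tight. Therefore the laws of
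\[
\mathcal G_q=\frac{\Gamma^\top\mathcal G\Gamma}q=\frac{Z^\top(O^\top GO)Z}{q(n-p)}
\]
are asymptotically tight and asymptotically equal for the two sketches.

The nonzero eigenvalues of $\mathcal G_q$ are those of $\mathcal G^{1/2}(\Gamma\Gamma^\top/q)\mathcal G^{1/2}$. Given $S$, this is a Gaussian sample covariance matrix with mean $\mathcal G$. Its trace has variance $2\|\mathcal G\|_F^2/q$, and its mean squared Frobenius error is $((\tr\mathcal G)^2+\|\mathcal G\|_F^2)/q$. So the trace and norm of $\mathcal G_q$ are within $\sqrt{2/q}\,\tr\mathcal G$ of those of $\mathcal G$, in conditional $L^2$. Taking $q=32$ shows that $\tr\mathcal G$ is asymptotically tight. Letting $n\to\infty$ and then $q\to\infty$ proves (b). \qed

\subsection{Proofs of the lemmas}\label{lemmas}
We write $\tO(x)$ for a quantity bounded in absolute value by $C\ell^Cx$.

\subsubsection{Proof of Lemma \ref{stable}}
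Put $\delta=\nu^{-1/2}$, $h=\sqrt\nu/d$ and $\tau=h^2=1/d-1/m$. At ranks $d\ge N^\alpha$,
\[
h\le\delta\le\sqrt2N^{-\alpha/2},\qquad\frac1m\le\frac1d=h\delta,\qquad\sum_{\text{steps}}\tau\le\log N=\sqrt\ell.
\]
The relations $K^2=K$, $Kw=0$ and $\tr K=d$ give
\begin{equation}\label{ident}
\|A/m\|\le\delta,\qquad\frac hmA^2=hI+\Big(\tau-\frac1m\Big)A,\qquad\frac hmAu=-\frac um,\qquad\av b=0.
\end{equation}
In particular $|\av{a_i^2}-1|\le\delta|b_i|$. So a regular state has $F(a_i),F(u)\le2\ell^2$ and $R\le\ell^2$, and is good.

\paragraph{One step}
Suppose that the current state is good, so that $\|M\|\le1/\ell$. Every pivot $K_{ss}=(d/m)(1+hb_s)$ is positive. If $s$ is deleted, \eqref{delete} gives, for $i,j\ne s$,
\begin{align*}
a_{ij}'&=\frac{(1-1/m)^{3/2}}{(1-1/d)^{1/2}}\Big(a_{ij}-\frac{ha_{is}a_{js}}{1+hb_s}+\frac{hm}{m-1}1_{i=j}\Big),\\
u_j'&=\Big(1-\frac1m\Big)^{1/2}\Big(1+\frac{u_s^2}{d(1+hb_s)}\Big)^{-1/2}\Big(u_j-\frac{hu_sa_{js}}{1+hb_s}\Big).
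\end{align*}
We split the step in two. First we apply these formulas to \emph{all} indices, including $s$, and write $\partial$ for the resulting change. Then we discard the index $s$. Expanding,
\begin{align}
\partial a_{ij}&=-h(a_{is}a_{js}-1_{i=j})+\Big(\frac\tau2-\frac1m\Big)a_{ij}+\tau a_{is}a_{js}b_s+\tO(\tau\delta),\label{da}\\
\partial u_j&=-hu_sa_{js}-\Big(\frac1{2m}+\frac{u_s^2}{2d}\Big)u_j+\tau u_sa_{js}b_s+\tO(\tau\delta).\notag
\end{align}
Let $y$ be $u$ or a row $a_i$, and let $\E_s$ denote the average over $s$. In both cases, these expansions and \eqref{ident} give
\begin{gather}
\|\partial y\|_\infty=\tO(h),\qquad\|\partial y+hy_sa_s\|_2=\tO(h\delta),\label{size}\\
\E_s\partial y_j=-\frac\tau2y_j+\tau\av{a_jyb}+\tO(\tau\delta).\label{mean}
\end{gather}
In \eqref{size}, the term $h1_{i=j}$ contributes $h/\sqrt m\le h\delta$ to the second norm.

\paragraph{Entries}
By H\"older's inequality, $|\av{a_jyb}|\le F(a_j)^{1/4}F(y)^{1/4}R^{1/2}\le\ell^{7/2}$ and $\av{a_j^2y^2}\le\ell^3$. Thus
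\begin{equation}\label{b1}
\Big|\E_s\partial y_j+\frac\tau2y_j\Big|\le2\tau\ell^{7/2},\qquad\E_s(\partial y_j)^2\le C\tau\ell^3.
\end{equation}

\paragraph{Fourth moments}
We have $\partial F(y)=4\av{y^3\partial y}+6\av{y^2(\partial y)^2}+\tO(h^3)$. The vector $(\av{a_jyb})_j=A(yb)/m$ has $\|\cdot\|_2$-norm $\tO(\delta)$. So the first term has mean $-2\tau F(y)+\tO(\tau\delta)$. By \eqref{size},
\[
\E_s\av{y^2(\partial y)^2}=\tau\av{y^2}^2+\tau\av{y^2\,M(y^2)}+\tO(\tau\delta)\le\tau(1+F(y)/\ell)+\tO(\tau\delta).
\]
Also $\partial F(y)=-4hy_s(Ay^3/m)_s+\tO(h\delta)$. Therefore
\begin{equation}\label{b2}
\E_s\partial F(y)\le\tau(6-F(y))+\tO(\tau\delta),\qquad\E_s(\partial F(y))^2=\tO(\tau\delta^2).
\end{equation}
Averaging over rows gives the same bounds for $\bar F$.

\paragraph{The diagonal}
By \eqref{da}, $\partial b_i=-h(a_{is}^2-1)+\tO(h\delta)$. Since $\av b=0$, \eqref{mean} gives $\E_s\partial b=-\tau b/2+\tau Mb+\tO(\tau\delta)$. The average of $a_{is}^2$ over $(i,s)$ is one, so $\E_s\av{(\partial b)^2}=\tau(\bar F-1)+\tO(\tau\delta)$. Also $\partial R=-2h(Mb)_s+\tO(h\delta)$. Using $\|M\|\le1/\ell$, we get
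\begin{equation}\label{b3}
\E_s\partial R\le\tau(\bar F-1-R/2)+\tO(\tau\delta),\qquad\E_s(\partial R)^2\le C\tau\ell^2.
\end{equation}

\paragraph{The matrix $M$}
We have $m\,\partial M_{ij}=2a_{ij}\partial a_{ij}+(\partial a_{ij})^2$. An $m\times m$ matrix with entries $\tO(x/m)$ has Frobenius norm $\tO(x)$. The matrix $Z_s=\diag(a_s)(A/m)\diag(a_s)$ has operator norm $\tO(\delta)$. By \eqref{da}, $\partial M=-2hZ_s$ up to an error of norm $\tO(h\delta)$. Hence $\|\partial M\|=\tO(h\delta)$.

Let $J$ have all entries $1/m$, and put $Q=M+J=(a_{ij}^2/m)$. By \eqref{da} and \eqref{mean}, up to errors of operator norm $\tO(\tau\delta)$,
\[
\E_s\partial M=-\tau Q+2\tau\E_s[b_sZ_s]+\tau Q^2=\tau(M^2-M).
\]
The second equality uses $\|MJ\|=\tO(\delta)$, which follows from $\av{a_i^2}=1+\tO(\delta)$. Both $M$ and $\partial M$ have Frobenius norm $\tO(1)$. So $\partial\Theta=4\tr(M^3\partial M)+\tO(\tau\delta^2)$, and $|\tr(M^3Z)|=\tO(\|Z\|)$ for every $Z$. Since $\tr M^5\le\tr M^4$, we conclude that
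\begin{equation}\label{b4}
\E_s\partial\Theta\le\tO(\tau\delta),\qquad|\partial\Theta|=\tO(h\delta).
\end{equation}

\paragraph{Discarding the index}
Each of $F(y),\bar F,R,\Theta$ is an average of terms of size $\tO(1)$ over tuples of at most four indices. Restricting it to tuples that avoid $s$ changes it by $\tO(1/m)=\tO(h\delta)$.

If the terms did not depend on $s$, this change would have mean $\tO(1/m^2)$. Indeed, the mean weight of a tuple with distinct indices changes by a factor $1+O(m^{-2})$. The other tuples form a fraction $O(1/m)$, and their mean weights change by a factor $1+O(1/m)$. The terms do depend on $s$, but only through changes of size $\tO(h)$, which contribute $\tO(h/m)$. So the mean change is $\tO(\tau\delta)$. Thus \eqref{b1}--\eqref{b4} hold for the complete step, and all increments are $\tO(h)$.

\paragraph{Closing the bounds}
Stop at the first state that is not good. Freeze any entry or row statistic after the step in which one of its fixed indices is deleted. Apply Lemma \ref{drift} to $\Theta$, $F(y)$, $R$ and $\pm y_j$, with $x=\ell^{-5}$, $2\ell^2$, $2\ell^3$ and $\ell$, respectively. There are $O(N^2)$ sequences. With probability at least $1-CN^2e^{-\ell}\ge1-1/N$, up to and including the stopping time,
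\[
\Theta\le\ell^{-5}+\tO(N^{-\alpha/2}),\qquad F(y)\le3\ell^2,\qquad R\le3\ell^3,\qquad|y_j|\le C\ell^4.
\]
For large $N$ these bounds imply that the state is good. So the process does not stop at any rank $d\ge N^\alpha$.

Finally, \eqref{b2} and \eqref{b3} give $\E_s\Psi'\le(1-\tau/2)\Psi+21\tau$ in a good state. Since $\Psi\ge0$ and $\mathcal E_{d-1}\subset\mathcal E_d$, the expectation bound follows by induction. \qed

\subsubsection{Proof of Lemma \ref{gauss}}
Let $d_1=\lfloor N^{\alpha_0/k_0}\rfloor$, so that $m\ge d_1^{k_0}$ throughout. Condition on the process down to rank $d_1$, on the event $\mathcal E_{d_1}$. Let $(z_i)$ be a frame at that time, with $m_1$ vectors, and write $\av\cdot_1$ for averages over them.

At a later rank $d$, let $L\subset\R^{d_1}$ be the orthogonal complement of the frame vectors deleted since then. Let $y_i$ be the projection of $z_i$ onto $L$. Then $y_i=0$ for deleted $i$, and $y_i^\top y_j=m_1K_{ij}$ for the others. Also $m_1/m=1+O(d_1^{-7})$. In a good state, the surviving vectors satisfy
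\begin{equation}\label{inner}
|y_i|^2=d+\tO(\sqrt d),\qquad y_i^\top y_j=\tO(\sqrt d)\quad(i\ne j).
\end{equation}

Fix $1\le k\le k_0$. Let $\cH$ be the symmetric $k$-tensor on $L$ whose polynomial is the coefficient of $t^k/k!$ in
\[
\av{\exp(t\,y^\top x-t^2|x|^2/2)}_1,\qquad x\in L.
\]
Its entries in an orthonormal basis are the averages of the Hermite polynomials of total degree $k$. We want to show that $\cH$ becomes small. On $L$ we have $y_i^\top x=z_i^\top x$. So deleting $s$ just restricts $\cH$ to the orthogonal complement of $e=y_s/|y_s|$.

\paragraph{Contraction}
Let $\Pi_j$ project the $j$-th tensor slot onto $e$. These projections commute, so $\prod_j(I-\Pi_j)\preceq I-\sum_j\Pi_j+\sum_{i<j}\Pi_i\Pi_j$. Hence
\[
\|\cH'\|_F^2\le\|\cH\|_F^2-k\|\cH(e,\cdot)\|_F^2+\tbinom k2\|\cH(e,e,\cdot)\|_F^2.
\]
For $k=1$ the last term is absent, as are all terms with $\tr\cH$ below. Suppose that the state is good, and let $\omega$ denote quantities of order $O(1/\ell)$. By \eqref{inner}, $\E_see^\top\succeq(1-\omega)I_L/d$.

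For the last term, let $\hat y_i=\sqrt{m/m_1}\,y_i$ be the current frame. For a vector $\varphi$ on the current coordinates with $\av\varphi=0$ and $\av{\varphi^2}=1$,
\[
\|\av{\varphi\,\hat y\hat y^\top}\|_F^2=\frac1{m^2}\sum_{i,j}\varphi_i\varphi_j(mK_{ij})^2\le\nu\|M\|+\frac{4d^2}m\le\frac{2d}\ell.
\]
By duality, $\av{(\hat y^\top Z\hat y)^2}\le(\tr Z)^2+(2d/\ell)\|Z\|_F^2$ for every symmetric $Z$ on $L$. Apply this to the matrix slices of $\cH$ and sum. Using \eqref{inner} again, we obtain
\begin{equation}\label{contract}
\E_s\|\cH'\|_F^2\le\Big(1-\frac{k-\omega}d\Big)\|\cH\|_F^2+\frac{1+\omega}{d^2}\tbinom k2\|\tr\cH\|_F^2.
\end{equation}

\paragraph{A priori bounds}
We claim that in a good state
\begin{equation}\label{apriori}
\|\cH\|_F^2=\tO(d^{k/2}),\qquad\|\tr\cH\|_F^2=\tO(d^{k/2}).
\end{equation}
For weights $|\varphi_i|\le1$ and $0\le j\le k_0$, expanding the square and using \eqref{inner} gives
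\[
\|\av{\varphi\,y^{\otimes j}}_1\|_F^2=\tO(d^{j/2}+d^j/m)=\tO(d^{j/2}).
\]
The polynomial $|x|^2$ has squared norm $d$. So $\av{\varphi\,(y^\top x)^j}_1|x|^{2i}$ has squared norm $\tO(d^{(j+2i)/2})$. The tensor $\cH$ is a linear combination of such terms, with $j+2i=k$ and coefficients depending only on $k$. This gives the first bound.

The Laplacian in $x$ multiplies the exponential by $t^2(|y|^2-d)-2t^3y^\top x+t^4|x|^2$. So $\tr\cH$ is a similar combination with $j+2i=k-2$, and with weights $1$ or $|y|^2-d$. The latter weight is $\tO(\sqrt d)$ on surviving indices. Deleted indices matter only for $j=0$, where they contribute at most $dd_1/m_1\le1$ to the average. Thus $\|\tr\cH\|_F^2=\tO(d\cdot d^{(k-2)/2})$, proving \eqref{apriori}.

\paragraph{Iteration}
Let $\mu_d=d^{-k/2}\E[\|\cH\|_F^21_{\mathcal E_d}]$, with $\cH$ taken at rank $d$. Then $\mu_{d_1}=\tO(1)$. We can bound the trace in \eqref{contract} by either \eqref{apriori} or \eqref{lap}. For $d_*<d\le d_1$, these give respectively
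\[
\mu_{d-1}\le\Big(1-\frac1{3d}\Big)\mu_d+\tO(d^{-2}),\qquad\mu_{d-1}\le\Big(1+\frac C{\ell d}\Big)\mu_d.
\]
Use the first down to $d_2=\lceil\sqrt{d_1}\rceil$, which gives $\mu_{d_2}=\tO(d_1^{-1/6})$. Use the second from $d_2$ to $d_*$, which costs only a constant factor. As $d_*\sim d_1^{1/(100k_0)}$, at rank $d_*$ we have
\[
\E[\|\cH\|_F^21_{\mathcal E_{d_*}}]=\tO(d_1^{1/200-1/6}).
\]
By Markov's inequality and Lemma \ref{stable}, with probability at least $1-N^{-c}$ the event $\mathcal E_{d_*}$ holds and $\|\cH\|_F\le d_1^{-1/20}=O(d_*^{-40})$ for all $k\le k_0$. This bound does not depend on the basis. A monomial equals its Gaussian mean plus a bounded combination of nonconstant Hermite polynomials. Passing from $\av\cdot_1$ and $y_i$ to the current frame multiplies nonconstant moments by $1+O(d_1^{-7})$. This proves \eqref{design}. \qed

\subsubsection{Proof of Lemma \ref{growth}}
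Apply Lemma \ref{gauss} with $k_0=8$. For any state put $\eta_i=mK_{ii}/d-1=hb_i$, so that $d\|\eta\|_2^2\le R$.

We first show that \eqref{design} controls all ranks below $d_*$. Let $(K_*,w_*)$ be the state at rank $d_*$, with normalized vector $u_*$, frame $(z_i)$ and $m_*$ coordinates. If $Z$ is symmetric and $\|Z\|_F=1$, the absolute coefficients of the polynomial $(z^\top Zz-\tr Z)^4$ sum to at most $(2d_*)^4$. So \eqref{design} and Gaussian hypercontractivity give
\begin{equation}\label{hered}
\av{(z^\top Zz-\tr Z)^4}\le C\|Z\|_F^4\qquad\text{for all symmetric }Z.
\end{equation}
At a later rank $d$, we have $m_*K_{ii}=z_i^\top Zz_i$ for a projection $Z$ of rank $d$. Since $m/m_*=1+O(d_*^{-7})$, it follows that $\|\eta\|_4\le Cd^{-1/2}$.

Taking $Z$ of rank one in \eqref{hered} shows that $\|y\|_4\le C\|y\|_2$ for all $y\in\ran K_*$. Any later $w$, extended by zeros, is an orthogonal sum $w_*+y$ with $y\in\ran K_*$. Hence $F(u)\le CF(u_*)$.

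Now halt the process at the first of the following events: a state of rank at least $d_*$ is not good, \eqref{design} fails at rank $d_*$, or a coordinate with $|\eta_s|>1/2$ is chosen. The last event cannot happen in a good state of rank at least $d_*$. At rank $d<d_*$, it has conditional probability at most $16\|\eta\|_4^4\le C/d^2$. So the probability of halting before rank $d_f$ is at most $N^{-c}+C/d_f$.

Let $\chi_d$ indicate that the process has not halted when the coordinate at rank $d$ is about to be chosen. By Lemma \ref{stable} and the bounds above, at every rank
\begin{equation}\label{moments}
\E[\chi_dF(u)]\le C\Psi_0,\qquad\E[\chi_d\|\eta\|_2^2]\le C\Psi_0/d.
\end{equation}
One deletion multiplies $|w|^2$ by $1+u_s^2/[d(1+\eta_s)]$. So if $|\eta_s|\le1/2$, the change in $\log(d|w|^2)$ is
\[
\frac{u_s^2-1}d+O\Big(\frac{u_s^2|\eta_s|}d+\frac{1+u_s^4}{d^2}\Big).
\]
Multiply by $\chi_d$ and sum over $d_f<d\le d_0$. Put $\Delta_0^2=1/d_f-1/d_0$. Since $\av{u^2}=1$, the first terms are martingale differences. Their sum has variance at most $C\Psi_0\sum d^{-2}\le C\Psi_0\Delta_0^2$. By \eqref{moments} and Cauchy--Schwarz, the error terms have total expectation at most
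\[
C\Psi_0\sum d^{-3/2}\le C\Psi_0(d_f^{-1/2}-d_0^{-1/2})\le C\Psi_0\Delta_0.
\]
Markov's inequality completes the proof. \qed

\subsubsection{Proof of Lemma \ref{init}}
We may assume that $p_0$ is large. Start with the full state of Proposition \ref{sketch}, which has $n$ coordinates and $\nu\ge p_0/2$. Let $x_i^\top$ be the rows of $HDP$. Then
\[
u_i=x_i^\top Uv,\qquad a_{ij}=x_i^\top\Pi x_j,\qquad\Pi=\nu^{-1/2}\Big(\frac pnI-UU^\top\Big),
\]
where $\tr\Pi=0$, $\|\Pi\|_F=1$ and $\|\Pi\|\le\nu^{-1/2}$.

\paragraph{Tails}
We claim that
\begin{equation}\label{tails}
\PP(|u_i|>t)+\PP(|a_{ij}|>t)\le Ce^{-ct}.
\end{equation}
For $u_i$ this is Hoeffding's inequality. For the contribution of the off-diagonal part of $\Pi$ to $a_{ij}$, condition on $P$ and use Hanson--Wright. The diagonal part contributes zero if $i=j$. If $i\ne j$, it contributes $\sum_k\Pi_{kk}\epsilon_k$, where $\epsilon$ is a uniform sign vector with sum zero. Generate $\epsilon$ from a uniform perfect matching, by giving opposite random signs to the two ends of each pair. Hoeffding's inequality, given the matching, proves \eqref{tails}.

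\paragraph{The statistic $\Theta$}
We next show that
\begin{equation}\label{theta}
\E\Theta\le C(\nu^{-2}+n^{-1/4}).
\end{equation}
Choose four independent uniform row indices, and relabel them $1,2,3,4$. Then $\E\Theta=\E\prod(a_{ij}^2-1)$, where the product is over $ij\in\{12,23,34,41\}$. We couple the $4\times n$ array of these rows of $H$ with an array of iid signs.

Up to sign, a column has eight possible patterns. The nonconstant Fourier coefficients of their empirical law are the averages of products of two or four rows. In both arrays, each coefficient has second moment $1/n$. For $H$, this follows by averaging over one row index and using $H^\top H=nI$. Hence the pattern counts of the two arrays differ by $O(\sqrt n)$ in expectation.

Permute and flip the columns of the iid array so that it agrees with the first array outside $n'$ columns, where $\E n'=O(\sqrt n)$. Then multiply both on the right by the independent uniform signed permutation $DP$. The first array becomes $x_1,\dots,x_4$. The second becomes independent uniform sign vectors $y_1,\dots,y_4$.

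For a fixed matrix $Z$, averaging over the signs and then over the permutation gives
\[
\E\big[\tr\big(\Pi(DP)^\top Z\,DP\big)\big]^2\le\frac{2\|Z\|_F^2}{n(n-1)}+\frac{\sum_kZ_{kk}^2}{n-1},
\]
where the square is inside the expectation and we used $\tr\Pi=0$. Take $Z$ to be the difference of the outer products of rows $i$ and $j$ in the two arrays. It has at most $2nn'$ nonzero entries, at most $n'$ of them on the diagonal, and all are bounded by two. So $\E(a_{ij}-y_i^\top\Pi y_j)^2=O(n^{-1/2})$. Both variables have bounded moments of each fixed order. By Cauchy--Schwarz, replacing each $a_{ij}$ by $y_i^\top\Pi y_j$ changes the expected product by $O(n^{-1/4})$.

After this replacement, integrate out $y_2$ and $y_4$. With $\phi=\Pi y_1$ and $\psi=\Pi y_3$, the expected product is the second moment of
\[
(|\phi|^2-1)(|\psi|^2-1)+2(\phi^\top\psi)^2-2\sum_k\phi_k^2\psi_k^2.
\]
By independence and hypercontractivity, each of the three terms has $L^2$ norm at most $C\|\Pi^2\|_F^2\le C/\nu$. This proves \eqref{theta}.

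\paragraph{Restricting to $N$ coordinates}
Let $\mathcal I$ be an independent uniform set of $N$ indices, identified with $\{1,\dots,N\}$. Compute $\Theta$ and $\Psi$ from the same entries $a_{ij},u_i$, but with all averages taken over $\mathcal I$. By \eqref{tails}, the expectation of $\Psi$ is bounded. The expectation of $\Theta\ge0$ changes by $O(1/N)$, which accounts for tuples with repeated indices. So, with probability at least $1-Cp_0^{-c}$, we have $\Theta\le\ell^{-7}$ and $|a_{ij}|,|u_i|\le\ell/4$ on $\mathcal I$. Applying \eqref{tails} to the $q$ columns of $O$ makes the bound on $u_i$ hold for all unit $v\in\ran O$.

If $N=n$, this proves the lemma for the original state, with no error in (ii). Suppose now that $N=p_0^{100}<n$. Let $z_i=U^\top x_i$ if $p_0=p$. Otherwise let $z_i=U_\perp^\top x_i$, where $U_\perp$ completes $U$ to an orthogonal matrix. In both cases $z_i\in\R^{p_0}$ and
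\[
a_{ij}=\mp\frac{z_i^\top z_j-p_01_{i=j}}{\sqrt{p_0(1-p_0/n)}},
\]
so $|z_i|^2\le2p_0$ on $\mathcal I$. Let $\bar z_i=z_i$ in the first case, and $\bar z_i=(z_i,O^\top U^\top x_i)$ in the second. The average of $\bar z_i\bar z_i^\top$ over all $n$ indices is the identity, and $\E|\bar z_i|^4\le Cp_0^2$. By the sampling variance bound, with probability at least $1-Cp_0^2N^{-1/3}$,
\begin{equation}\label{cov}
\Big\|\frac1N\sum_{i\in\mathcal I}\bar z_i\bar z_i^\top-I\Big\|\le N^{-1/3}.
\end{equation}
Let $\mathcal E$ be the intersection of the two events above.

Let $Z$ have rows $z_i^\top$ for $i\in\mathcal I$, and let $\Sigma=Z^\top Z/N$. The projection onto $\ran Z$ is $Z\Sigma^{-1}Z^\top/N$. Let $\tilde K$ be its complement if $p_0=p$, and this projection itself otherwise. By \eqref{cov}, the normalized entries of $\tilde K$ are
\[
\mp\frac{z_i^\top\Sigma^{-1}z_j-p_01_{i=j}}{\sqrt{p_0(1-p_0/N)}}=a_{ij}+O(N^{-1/4}).
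\]
We now define $\tilde w$ and $T$ in each case. From \eqref{cov}, both definitions give $|\tilde w(v)|^2=1+O(N^{-1/4})$, and normalized entries $u_i+O(N^{-1/4})$. Since $N^{-1/4}=p_0^{-25}$, this proves (i) and the first part of (ii).

\emph{The case $p_0=p$.} As $r\le N$, we can draw the sampled rows as a uniform subset of $\mathcal I$. Let $T$ be the rest of $\mathcal I$. By Proposition \ref{sketch}, deleting $\mathcal I^c$ gives the projection $\tilde K$ and the vector $(\sqrt n/N)Z\Sigma^{-1}v$. Let $\tilde w(v)$ be this vector times $\sqrt{(N-p)/(n-p)}$. Since $\tilde d=N-p$, the second part of (ii) holds exactly.

\emph{The case $p_0=n-p$.} As $n-r\le N$, we can draw the deleted set $T$ as a uniform subset of $\mathcal I$. Let $\bar u=u_{\mathcal I}/\sqrt N$ and $\tilde w(v)=(I-\tilde K)\bar u$. By \eqref{cov}, $|\tilde K\bar u|=O(N^{-1/3})$. The matrices $K_{TT}=Z_TZ_T^\top/n$ and $\tilde K_{TT}$ are singular together. When they are invertible,
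\[
v^\top Gv=1+u_T^\top(Z_TZ_T^\top)^{-1}u_T=1+(1+O(N^{-1/3}))\,\bar u_T^\top\tilde K_{TT}^{-1}\bar u_T.
\]
The seminorm $y\mapsto(y_T^\top\tilde K_{TT}^{-1}y_T)^{1/2}$ is at most $|y|$ on $\ran\tilde K$. So its values at $\bar u$ and $\tilde w(v)$ differ by $O(N^{-1/3})$. Hence $v^\top Gv=(1+O(N^{-1/4}))\tilde f_T(v)$. Since $\tilde d=n-p$, this proves (ii). \qed

\end{document}
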